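# Exact simulation of bridges of one-dimensional particle systems in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Likelihood inference for context-dependent models of sequence evolution requires paths of an interacting particle system conditioned on both endpoints. We show that these bridges can be simulated exactly for every one-dimensional system with finite range and positive rates. On a bounded time interval, the expected cost is linear in the number $n$ of sites. If the system is exponentially ergodic, the expected cost is $O(n(1+T))$ for every interval length $T$, which is the optimal order. Both bounds hold for all endpoints, however unlikely, and need neither reversibility nor weak interaction.

## 1. Introduction

We give an exact method for simulating a one-dimensional interacting particle system conditioned to move from a configuration $x$ to a configuration $y$ in time $T$. The motivation comes from molecular evolution, where the substitution rate at a site depends on the neighbouring letters. The path between two observed sequences is then missing data, and the EM algorithm and the Gibbs sampler both need draws from its conditional law.

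The method resamples the path in small space-time boxes. Most of these updates need not look at the old path, for two reasons. In the time direction, the effect of the initial configuration on a transition probability decays exponentially in *relative* terms, whatever the endpoint. In the space direction, two independent bridges can with high probability be cut at a common place and their right-hand parts exchanged. Coupling from the past turns these facts into an exact sampler.

Exact methods for small state spaces are surveyed by Hobolth and Stone [10]. Applied to $n$ interacting sites, their cost is exponential in $n$. Practice has therefore relied on Markov chain Monte Carlo; see Jensen and Pedersen [12], Hwang and Green [11] and Hobolth [9]. The best guarantees we know are due to Mathews and Schmidler [16, 17]. Suppose that $x$ and $y$ differ at $r=O(\sqrt n)$ sites and that $T=O(r/n)$. Their sequential Monte Carlo algorithm then gives approximate bridges, with a cost bound exponential in the size of the largest cluster of differences. To our knowledge, it has remained open whether bridges between arbitrary sequences can be sampled exactly in polynomial time. Theorem 2.1 answers this with a linear bound.

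Several ingredients have precedents. Exchanging the tails of two independent paths goes back to Karlin and McGregor [13], and Bladt and Sørensen [4] used it to simulate scalar diffusion bridges at a cost linear in the interval length. The passage from mixing in the bulk to mixing along a boundary follows the idea of Martinelli, Olivieri and Schonmann [15]. The sampler combines coupling from the past [19], domination [14], minorization couplings [18] and backward exploration of ancestors [7]. For finite-valued random fields, spatial mixing is known to yield local exact samplers [1, 6, 20]. Here the mixing has to be proved, and a single variable, the history of one site, can have unbounded influence.

Section 2 states the theorem and proves the two mixing estimates. Section 3 constructs the sampler. Examples and likelihood inference are discussed in Section 4, and Section 5 contains final remarks.

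## 2. Bridges of particle systems

### 2.1. The model and the main result

Let $A$ be an alphabet of $q\ge2$ letters, and let $E$ be a strongly connected directed graph on $A$ containing all loops. Each site $i\in\{1,\dots,n\}$ has a Poisson clock of rate one. When it rings in configuration $x$, the letter $x_i$ is replaced by $b$ with probability $K_i(b\mid x_{i-1},x_i,x_{i+1})$. Missing neighbours are omitted. Our standing assumption is:

**(P)** For some $\delta\in(0,1/2]$, we have $K_i(b\mid\cdot,a,\cdot)\ge\delta$ if $(a,b)\in E$, and $K_i(b\mid\cdot,a,\cdot)=0$ otherwise.

Any finite-range system whose single-site substitution rates are bounded above and below takes this form after grouping sites into blocks and rescaling time. An incomplete block is padded with independent dummy sites.

Write $p_t(x,y)$ for the transition probabilities. For long time intervals we also assume exponential ergodicity:

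**(E)** There are $D<\infty$ and $\kappa\in(0,1]$ such that, for all $x,x',t$ and every interval $B$, the marginals of $p_t(x,\cdot)$ and $p_t(x',\cdot)$ on $B$ are within $D|B|e^{-\kappa t}$ in total variation.

Cost is the number of real arithmetic operations, comparisons, evaluations of exp and log, memory accesses and uniform random numbers.

**Theorem 2.1.** *Assume (P). There is an algorithm which, for any $x,y\in A^n$ and $T>0$, returns a path with exactly the law of the system started at $x$ and conditioned to equal $y$ at time $T$.*

*(a) If $T\le T_0$, its expected cost is at most $C(q,\delta,T_0)\,n$.*

*(b) If (E) holds, its expected cost is at most $C(q,\delta,D,\kappa)\,n(1+T)$ for every $T$.*

The order in (b) cannot be improved. The endpoints must be read, and when $y$ has law $p_T(x,\cdot)$ the path has at least $\delta nT$ jumps on average.

Below, $C$ and $c$ are positive constants depending only on the parameters shown in the theorem, and $\gamma=\log(1/\delta)$. The set of sites within distance $b$ of an interval $I$ is denoted by $I^{+b}$.

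### 2.2. Bridges in a box

The *history* of site $i$ during a time interval consists of its initial letter, its ring times and the letters chosen at those times. Let $N_i$ be the number of rings, and let $W_i$ be the product of the probabilities $K_i$ of the choices made. Then $W_i$ depends on the histories of $i-1,i,i+1$, and

$$\delta^{N_i}\le W_i\le1. \tag{2.1}$$

The histories have joint density $\prod_iW_i$ with respect to a product measure. At each site, this measure is the Poisson law of the ring times multiplied by counting measure on paths in $E$.

A *box* consists of an interval $J$ of sites, a time interval, and prescribed *side histories* for the two sites beyond each end of $J$, where these exist. Let $\eta$ be the process on $J$ run with the prescribed side letters. Let $\Psi$ be the product of $W_j$ over the sites $j$ adjacent to $J$, computed over $(s,t]$. Put

$$Q_{s,t}f(x)=\mathbb E[\Psi f(\eta_t)\mid\eta_s=x].$$

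These operators compose in time, and $Q_{s,t}(x,y)>0$ is the total weight of the histories in $J$ leading from $x$ to $y$. The normalized weight is the *bridge of the box*. It is the conditional law of these histories given everything outside the box.

Let $k$ bound the number of rings at each site adjacent to $J$. Let $d(i)$ be the distance from $i$ to $\{1,\dots,n\}\setminus J$. A set of sites is *$r$-deep* if $d\ge r+2+\log_2(k+1)$ on it.

**Lemma 2.2.** *For $\theta\ge8\gamma$, the bridge of a box of duration $\tau$ satisfies*

$$\mathbb E[e^{\theta N_i}\mid\text{other histories}]\le \exp\{C_\theta(1+\tau)+\gamma(N_{i-1}+N_{i+1})\}, \tag{2.2}$$

$$\log\mathbb E e^{\theta N_i}\le2C_\theta(1+\tau)+2\gamma k\,4^{1-d(i)}. \tag{2.3}$$

*Proof.* Put $S=N_{i-1}+N_{i+1}$, and let $r<q$ be the distance in $E$ from $x_i$ to $y_i$. Given the other histories, the probability of $N_i=m$ is proportional to $u_m\tau^m/m!$. Here $u_m\le1$, $u_m=0$ for $m<r$, and $u_r\ge\delta^{r+S}$. The left side of (2.2) is therefore at most $\delta^{-q-S}e^{\theta q}\exp(\tau e^\theta)$.

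The numbers $M_i=\log\mathbb Ee^{\theta N_i}$ are finite by (2.1). Put $\rho=2\gamma/\theta\le1/4$. Hölder's inequality gives

$$M_i\le C_\theta(1+\tau)+\rho(M_{i-1}+M_{i+1})/2,$$

and $M_j\le\theta k$ at the side sites. The function $2C_\theta(1+\tau)+\theta k\rho^{d(i)}$ satisfies the reverse inequalities. Since $\rho<1$, it dominates $M_i$, which proves (2.3). ∎

**Lemma 2.3.** *There is $C_0\ge1$ with the following property. Let $x,x'$ differ only at a $0$-deep site $i$, and let $f>0$. If $t\ge s+1$, then $Q_{s,t}f(x)\le C_0Q_{s,t}f(x')$. If changing the letter at $i$ changes $f$ by a factor of at most $C_1$, then the inequality holds for all $t\ge s$, with constant $C_0C_1$.*

*Proof.* For the first claim it suffices to treat $t=s+1$ and a fixed endpoint $y$. Integrate $W_{i-1}W_iW_{i+1}$ over the history of $i$. The result is at most $1$ when starting from $x_i$, and at least $e^{-1}\delta^{q+S}/q!$ when starting from $x_i'$. Hence

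$$Q_{s,t}(x',y)/Q_{s,t}(x,y)\ge c\,\mathbb E\delta^S\ge c\,\delta^{\mathbb ES},$$

where the expectation is under the bridge from $x$ to $y$. By (2.3), $\mathbb ES\le C$.

For $t-s\le1$, include $f$ in the integral. It is at most $\max f$ from $x_i$. It is at least $e^{-1}\delta^S\min f$ from $x_i'$, as is seen by allowing no rings at $i$. These extrema are over the letter at $i$. The law weighted by $\Psi f$ is a mixture of bridges, so again $\mathbb ES\le C$. ∎

### 2.3. Long time intervals

In this subsection we assume (E). Realize the process by attaching an independent uniform mark to every ring, and call the marked rings the *noise*. A *chain* is a sequence of rings at consecutive sites and increasing times. Influence travels only along chains. Fix an integer $v$ so large that

$$2(C_0^2m)^{vm}/(vm)!\le e^{-2m}\qquad(m=1,2,\dots).$$

For integer $w\ge1$ and real $t\ge1$, define

$$a(w,t)=\sup\log\frac{Q_{s,s+t}f(x)}{Q_{s,s+t}f(x')}.$$

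The supremum is over all systems with the given constants, all boxes, all $f>0$, and all $x,x'$ that agree outside a $2vt$-deep interval of at most $w$ sites. By Lemma 2.3, $a(w,t)\le Cw$. Moreover, $a$ is nondecreasing and subadditive in $w$, and nonincreasing in $t$.

**Proposition 2.4.** *Under (P) and (E), $a(w,t)\le Cwe^{-ct}$.*

*Proof.* **Step 1: two recursions.** Let $m\ge1$ be an integer and put $b=vm$. Suppose $x=x'$ outside a $2v(t+m)$-deep interval $I$ with $|I|\le w$. Write $Q=Q_{0,m}$ and $\varphi=Q_{m,m+t}f$. Changing the letters in a subinterval of $I^{+b}$ of length $w'$ changes $\log\varphi$ by at most $a(w',t)$.

Let $G$ be the event that, during $[0,m]$, no chain runs outwards through all $b$ sites on either side of $I$. This event depends only on the noise outside $I$. On $G$, the weight $\Psi$ and the histories outside $I^{+b}$ are determined by the noise and initial letters outside $I$.

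Suppose $g>0$ changes by a factor of at most $C_0$ when one letter in $I^{+b}$ changes. Then

$$\mathbb E_x[\Psi g(\eta_m);G]\ge(1-e^{-2m})\,Qg(x). \tag{2.4}$$

Indeed, by the Mecke formula, the weighted expected number of chains through sites $j_1,\dots,j_b$ equals

$$\int_{0<t_1<\dots<t_b<m}Q_{0,t_1}K_{j_1}Q_{t_1,t_2}\cdots K_{j_b}Q_{t_b,m}g(x)\,dt_1\cdots dt_b ,$$

where $K_j$ is the Markov operator of a ring at $j$. Lemma 2.3 gives $K_jQ_{s,m}g\le C_0^2Q_{s,m}g$. The integral is thus at most $(C_0^2m)^bQg(x)/b!$, and (2.4) follows.

For the first recursion, let $g$ be the minimum of $\varphi$ over the letters in $I^{+b}$. The left side of (2.4) is then the same for $x$ and $x'$, so $\log(Qg(x)/Qg(x'))\le2e^{-2m}$. Also $0\le\log(\varphi/g)\le a(w+2b,t)$.

Birkhoff's theorem [3] states that a positive matrix whose cross-ratios are at most $e^\Delta$ contracts the oscillation of $\log(\varphi/g)$ by the factor $\tanh(\Delta/4)$. Apply it to the rows $x,x'$ of $Q$, with $\Delta=2a(w,m)$. This gives

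$$a(w,t+m)\le\tanh\big(a(w,m)/2\big)\,a(w+2b,t)+2e^{-2m}. \tag{2.5}$$

For the second recursion, call an interval $B$ with $B^{+b}\subset I$ a *window*. Unless a chain runs inwards through the $b$ sites on one side of $B$, the state on $B$ at time $m$ is a fixed function of the noise and initial letters in $B^{+b}$. The same function serves for the box and for the full system. Such a chain has probability at most $e^{-2m}$.

By (E), we can therefore couple two copies of the noise in $B^{+b}$ so that the processes from $x$ and $x'$ agree on $B$ at time $m$, whatever the noise elsewhere. The coupling fails with probability at most $C|B|e^{-\kappa m}$.

Use these couplings independently in windows whose neighbourhoods $B^{+b}$ are disjoint, and use identical noise elsewhere. Condition on a realization in $G$ of the noise outside $I$. Suppose that $\varphi(\eta_m)\le e^{a_1}\varphi(\eta_m')$ except with probability $\rho$. On the exceptional event, bound $\varphi(\eta_m)$ by $e^{a(w+2b,t)}$ times its minimum over the letters in $I^{+b}$. Together with (2.4), this yields

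$$a(w,t+m)\le1+\max\{a_1,\ a(w+2b,t)+\log\rho\}. \tag{2.6}$$

**Step 2: sublinear growth in $w$.** By subadditivity, $\alpha(t)=\lim_wa(w,t)/w$ exists. It decreases to a limit $\alpha\ge0$. We claim that $\alpha=0$.

Take $w=8bp$. Place as many consecutive intervals of length $8b$ in $I$ as will fit, and use the middle $6b$ sites of each as a window. If at most $p/2$ windows fail, the disagreement is covered by $5p/2+5$ intervals of length $2b$. Hence (2.6) holds with

$$a_1=(5p/2+5)\,a(2b,t),\qquad \rho=2^p(Cbe^{-\kappa m})^{p/2}.$$

Also $a(w+2b,t)\le(4p+1)a(2b,t)$. Divide (2.6) by $w$, and let $p$, then $m$, then $t$ tend to infinity. We obtain

$$\alpha\le\max\{5\alpha/8,\ \alpha-\kappa/(16v)\},$$

so $\alpha=0$.

**Step 3: a bound of order $\sqrt{\log w}$.** Now use one window, obtained by deleting $b$ sites from each end of $I$. If $|I|\le2b$, use none. In either case we may take $a_1=2a(2b,t)$ and $\rho=Cwe^{-\kappa m}$. Thus

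$$a(w,t+m)\le2a(2vm,t)+1 \tag{2.7}$$

whenever $2vm\le w$ and $\kappa m\ge2a(w,t)+\log(Cw)$.

By Step 2, there are $t_0$ and a multiple $w_0$ of $20v$ such that (2.7) applies with $m=w/(20v)$ to every $w=10^jw_0$ and $t\ge t_0$. Induction gives $a(10^jw_0,\,t_0+10^jw_0)\le C2^j$. Consequently $a(u,u)\le C\sqrt u$ for all $u$, and

$$a(w,t)\le C(\sqrt w+w/\sqrt t). \tag{2.8}$$

Fix a large $w$ and start at time $s_0=w^{3/4}$. Define

$$A_j=a(w,s_j),\qquad m_j=\lceil(2A_j+\log(Cw))/\kappa\rceil,\qquad s_{j+1}=s_j+m_j.$$

By (2.8) and monotonicity, $m_j\le Cw^{5/8}$. Then (2.7) and (2.8) give $A_{j+1}\le C\sqrt{A_j+\log w}$. So $A_j$ at least halves at each step until it falls below a constant times $\sqrt{\log w}$. This takes at most $\log_2w$ steps, and therefore

$$a(w,2w^{3/4})\le C\sqrt{\log w}. \tag{2.9}$$

**Step 4: exponential decay.** Take $m=\lceil2w^{3/4}\rceil$ and $p=\lfloor w^{1/5}\rfloor$. For large $w$ we have $1+2vmp\le w$. Applying (2.5) $p$ times and using (2.9),

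$$a(1,(p+1)m)\le C\sqrt{\log w}\,\big(1-e^{-C\sqrt{\log w}}\big)^p+2pe^{-2m}.$$

Hence $t\,a(1,t)\to0$ along a sequence of integers. For integer $t$, (2.5) also gives

$$a(1,2t)\le2vt\,a(1,t)^2+2e^{-2t}.$$

It follows that $\psi(t)=8vt(a(1,t)+e^{-t})$ satisfies $\psi(2t)\le\psi(t)^2$. Since $\psi(t_1)<1$ for some $t_1$, we get exponential decay along the times $2^jt_1$. Monotonicity and subadditivity complete the proof. ∎

### 2.4. Long sequences

We now treat both cases of Theorem 2.1 together. Let $h$ be a large integer, with $h\ge T_0$ in case (a), and put $\ell=h^5$. The constants $C,c$ do not depend on $h$.

Divide $[0,T]$ into $\max\{1,\lfloor T/h\rfloor\}$ equal *slabs*. Each is shorter than $2h$. If there are several, each has length at least $h$. In case (a) there is only one.

A *row* is the configuration at an endpoint of a slab. A *cell* is the history of one site during one slab. A cell is *tame* if it has at most $h^2$ rings. We write $\approx$ for equality up to a factor $\exp(O(e^{-ch}))$.

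From now on, boxes consist of one or two slabs, have $O(\ell)$ sites, and have tame side cells. Apply (2.3) to each slab with $\theta=8\gamma$. It shows that, given any values of the rows,

$$\mathbb P(\text{all cells of the box are tame})\approx1. \tag{2.10}$$

**Lemma 2.5.** *Let $M$ be an interval of $\ell$ sites in a box, and fix the bottom and top letters on $M$. In a box of two slabs, the middle row may be prescribed at any sites outside $M$. Let $\alpha$ and $\beta$ denote the prescribed letters and side histories to the left and right of $M$, respectively. Then the total weight satisfies*

$$Z(\alpha,\beta)Z(\alpha',\beta')\approx Z(\alpha,\beta')Z(\alpha',\beta).$$

*Proof.* Choose $p+1$ pairs of adjacent sites in $M$, where $p=h^2$, with $h^2$ sites between successive pairs. By (2.10) we may restrict their cells to be tame. Let $\sigma_0,\dots,\sigma_p$ be their histories. The restricted weight is

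$$\int F_\alpha(\sigma_0)\prod_{j=1}^pH_j(\sigma_{j-1},\sigma_j)\,F'_\beta(\sigma_p)\,d\sigma,$$

where $H_j$ is the weight $Q_{0,\tau}(x,y)$ of the box between two successive pairs.

Cut that box at its central bond $(i,i+1)$, by replacing the neighbour across the bond with a fixed letter in $K_i$ and $K_{i+1}$. Mark quantities for the cut system with a tilde. The weight $\tilde H_j$ is a function of $\sigma_{j-1}$ times a function of $\sigma_j$. We claim that

$$c\tilde H_j\le H_j\le c^{-1}\tilde H_j. \tag{2.11}$$

Cutting changes the weight of a path by a factor of at most $\delta^{-(N_i+N_{i+1})}$, and both systems satisfy (P). By Jensen's inequality and (2.3), their kernels over a duration $\tau'$ differ by a factor of at most $e^{C(1+\tau')}$. This proves (2.11) in case (a), and whenever $\tau\le1$.

Otherwise put $f_t=Q_{t,\tau}1_y$ for $t\le\tau-1$. The function $t\mapsto\tilde Q_{0,t}f_t(x)$ is continuous, because the side rings multiply both evolutions by the same factors. Between side rings its derivative is

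$$\tilde Q_{0,t}(\tilde K_i-K_i+\tilde K_{i+1}-K_{i+1})f_t(x).$$

For large $h$, the sites $i,i+1$ are $2v\tau$-deep. By Proposition 2.4, the derivative is at most $Ce^{-c(\tau-t)}\tilde Q_{0,t}f_t(x)$ in absolute value. So $\tilde Q_{0,\tau-1}f_{\tau-1}(x)$ is within a constant factor of $H_j$. The preceding comparison, applied to the last unit of time, gives (2.11).

Write $H_j=c\tilde H_j+(H_j-c\tilde H_j)$, and call the first term a *break* at $j$. It accounts for a fraction at least $c^2$ of $H_j$. Expand the restricted version of $Z(\alpha,\beta)Z(\alpha',\beta')$. The terms in which the two factors have no common break form a fraction at most $(1-c^4)^p$ of the total.

In every other term, exchange the two parts to the right of the first common break. Since $\tilde H_j$ is a product, this is a weight-preserving bijection onto the corresponding terms of $Z(\alpha,\beta')Z(\alpha',\beta)$. The lemma follows. ∎

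## 3. Exact bridge simulation

Let $\pi$ be the law of all cells under the bridge from $x$ to $y$.

### 3.1. Local updates

Divide the sites into *segments* of lengths between $30\ell$ and $60\ell$. If $n<30\ell$, use one segment. A *junction* is a pair of adjacent sites in different segments. The *interior* of a segment consists of its sites that belong to no junction.

We use four types of box. Each has a *core*, which is part of what is resampled, and *parents*, which are part of its boundary data.

| Type | Sites $J$ | Slabs | Core | Parents |
|---|---|---|---|---|
| 1 | interior of a segment | the two around a row | the row, at sites more than $4\ell$ from every junction | none |
| 2 | within $10\ell$ of a junction | the two around a row, which is held fixed beyond distance $4\ell$ | the row, within distance $4\ell$ | the fixed part of the row in $J$ |
| 3 | within $10\ell$ of a junction | one | the two cells of the junction | bottom and top letters on $J$ |
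| 4 | interior of a segment | one | all cells | all boundary data |

A *box update* does nothing if some cell in the box or its sides is not tame. Otherwise it resamples the box, conditionally on the boundary data and on all its cells being tame. This preserves $\pi$.

Let $\mu$ be the resulting law of the core. Let $\nu$ be the same law when all boundary data other than the parents are replaced by a fixed letter, with no side rings.

**Lemma 3.1.** *There is $c_1\in(0,1]$ such that, for all large $h$, we have $\mu\ge(1-\varepsilon)\nu$ with $\varepsilon=e^{-c_1h}$.*

*Proof.* For type 4, $\mu=\nu$. For the other types, (2.10) lets us ignore the tameness restriction on the cells outside the core. It suffices to show that changing non-parent data multiplies the weights of all core values by the same constant, up to $\approx$.

For type 3, the weight of a core value $\sigma$ is the product of the weights of the boxes to its left and right, with $\sigma$ as a side history. Apply Lemma 2.5 to each of them.

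For types 1 and 2, let $I$ be the sites of the core. First change data to the left of $I^{+\ell}$, and let $M$ be the left part of $I^{+\ell}\setminus I$. For type 1, apply Lemma 2.5 to the two-slab box. For type 2, apply it to each slab. Data to the right are handled in the same way.

It remains to change the bottom row $\xi$ and the top row $\zeta$ within $I^{+\ell}$. A middle row $z$ has weight $Q(\xi,z)Q'(z,\zeta)$, where $Q,Q'$ are the kernels of the two slabs. The set $I^{+2\ell}$ is $4vh$-deep. By Proposition 2.4, changing $\xi$ multiplies $Q(\xi,z)$ by a factor $\approx1$.

If $\zeta$ is changed to $\zeta'$, consider $Q'(z,\zeta)/Q'(z,\zeta')$. Changing $z$ within $I^{+2\ell}$ multiplies this ratio by a factor $\approx1$, again by Proposition 2.4. So does changing $z$ on either side of $I^{+2\ell}$, by Lemma 2.5 with $M$ a component of $I^{+2\ell}\setminus I^{+\ell}$. The ratio is therefore approximately constant in $z$. ∎

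Each update has its own supply of independent uniform variables. The first, $U$, determines its *level* $g\ge0$ by $\varepsilon^{g+1}<U\le\varepsilon^g$. Thus $\mathbb P(g\ge j)=\varepsilon^j$.

A box update of level zero draws its core from $\nu$. At any other level it draws the core from $(\mu-(1-\varepsilon)\nu)/\varepsilon$, by rejection from $\mu$. It then fills in the rest of the box conditionally.

Box updates do not remove untame cells, so we also use *single-cell updates*. Such an update resamples one cell from its conditional law given the rows and all other cells. Its ring count is chosen first, as the least $j$ whose conditional tail probability $\mathbb P(N>j)$ is below $U$.

Let $\bar N$ be the larger ring count of the two adjacent cells in the slab. The new count satisfies

$$N\le\max\{h^22^g,\ \bar N/2\}. \tag{3.1}$$

Indeed, call the right side $r$. By (2.2) with $\theta=8\gamma$, for large $h$,

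$$\mathbb P(N>r)\le e^{Ch-4\gamma r}\le e^{-h2^g}\le\varepsilon^{g+1}.$$

**Lemma 3.2.** *When an update is applied to an independent configuration with law $\pi$, the second moment of its cost is bounded by a constant $C_h$, uniformly in $n,T,x,y$.*

*Proof.* The weights $W_i$ depend only on the letters and on the order in which the rings occur. Given such a pattern, the volume of the admissible ring times is a product of simplex volumes, and the times can be sampled as uniform order statistics. A box update that resamples involves a bounded number of patterns. Its laws and densities can therefore be computed by enumeration, and its rejection step accepts with probability $\varepsilon$.

For a single-cell update, let $S$ count the rings of the four nearest cells in the slab. The weights of the counts $0,\dots,j$ can be enumerated at cost $e^{C(j+S)}$. By (2.2), the omitted probability is at most

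$$\beta_j=\exp\{C_\theta(1+2h)+\gamma S-\theta j\}.$$

Increase $j$ until the comparison with $U$ is decided, as in the series method [5]. It remains undecided at stage $j$ with probability $O((j+1)\beta_j)$. For a sufficiently large fixed $\theta$, the conditional second moment of the cost is at most $C_he^{CS}$. Now use (2.3). ∎

### 3.2. The algorithm

A *sweep* performs the following updates in order.

1. All single-cell updates, in three rounds according to the site number modulo 3.
2. Types 1 and then 2, for all even-numbered interior rows.
3. Types 1 and then 2, for all odd-numbered interior rows.
4. Type 3, and then type 4, for all slabs.

Updates in the same round do not alter each other's data. Give the cells their maximum distance in site and slab number, and assign each update to one of its cells. There is $R$, with $3\le R=O(\ell)$, such that the value of a cell after a sweep depends only on the updates and old cells within distance $R$.

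The essential property is the following.

**(∗)** Suppose that all cells within distance $R$ of a cell $u$ are tame after step 1, and that all box updates within that distance have level zero. Then the final value of $u$ is determined by the random numbers of those updates alone.

To see this, note that box updates keep tame cells tame. The type 1 cores have no parents. They contain the parents of type 2, and the two kinds of core together cover each interior row. The rows determine the parents of type 3. The rows and the type 3 cores determine the parents of type 4. Finally, every cell lies in a core of type 3 or 4.

Take independent sweeps numbered $s=1,2,\dots$ into the past, so that sweep 1 is the last. Call $(u,s)$ *bad* if, for some $j\ge0$, an update of sweep $s+j$ within distance $2R(j+1)$ of $u$ has level greater than $j$.

The value of cell $u$ after sweep $s$ is computed recursively, and results are stored.

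- If $(u,s)$ is not bad, compute the value as in (∗).
- If it is bad, request the values after sweep $s+1$ of all cells within distance $R$, and apply sweep $s$ locally.

The algorithm requests $(u,1)$ for every cell $u$ and returns the resulting path.

*Proof of Theorem 2.1.* **Correctness.** Sweeps preserve $\pi$. By Kolmogorov's extension theorem there is a stationary sequence $(X_s)_{s\ge0}$ in which sweep $s$ maps $X_s$ to $X_{s-1}$, and $X_s$ has law $\pi$ and is independent of sweeps $1,\dots,s$.

A box update never raises a ring count above the larger of $h^2$ and its old value. Iterate (3.1) through $j_0$ sweeps. It shows that the count of a cell after step 1 of sweep $s$ is at most the largest of

- the numbers $h^22^{g-j}$, where $j<j_0$ and $g$ is the level of an update of sweep $s+j$ within distance $3(j+1)$;
- $2^{-j_0}$ times the largest count in $X_{s+j_0-1}$.

The last quantity tends to zero in probability. If $(u,s)$ is not bad, the hypotheses of (∗) therefore hold almost surely. Every value returned by the recursion thus agrees with the stationary sequence. Provided the recursion terminates, its output is $X_0$, which has law $\pi$.

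**Size of the recursion.** If $(u,s+1)$ is requested, there are bad pairs $(u_1,1),\dots,(u_s,s)$ such that successive cells in $u_1,\dots,u_s,u$ are at most $R$ apart.

Choose an update that makes $(u_1,1)$ bad. It lies in some sweep $j_1\ge1$, has level at least $j_1$, and is within distance $2Rj_1$ of $u_1$. Repeat from the pair in sweep $j_1+1$, and continue until $j_1+j_2+\dots\ge s$.

The chosen updates belong to different sweeps, so their levels are independent. A step of length $j$ offers at most $C(Rj)^4$ choices for the update and the next starting cell. Since $R$ is polynomial in $h$ and $\varepsilon=e^{-c_1h}$, we can fix $h$ so large that

$$\sum_{j\ge1}C(Rj)^4(4\varepsilon)^j\le\tfrac12 .$$

For a given $u_1$, such a sequence of bad pairs then has probability at most $4^{-s}$. Summing over $u_1$,

$$\mathbb P\big((u,s+1)\text{ is requested}\big)\le CR^2s^24^{-s}. \tag{3.2}$$

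In particular, the recursion terminates almost surely.

**Deciding whether a pair is bad.** Let $V\le n(1+T)$ be the number of cells. At the outset, generate all updates whose level exceeds half their sweep number. For an update in sweep $s$, this event has probability $p_s=\varepsilon^{\lfloor s/2\rfloor+1}$.

The list can be generated at expected cost $O(V)$. Draw a Poisson process with intensity $2p_s$ per update, whose total intensity is an explicit geometric sum, and thin it to intensity $-\log(1-p_s)$. Draw $U$ conditionally for each listed update. If its level is $g$, mark the $O(R^2g^3)$ pairs that it makes bad. The total expected cost is at most $C_hV$.

For a requested pair $(u,s)$, any responsible update with $j\ge s$ is on the list. The cases $j<s$ require inspecting $O(R^2s^3)$ updates. The variable $U$ of an unlisted update is drawn on first use, conditionally on its not being listed. Keeping one list per cell, indexed by sweep number, adds only factors polynomial in $s$ and leaves these bounds summable.

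**Total cost.** Apart from this search, evaluating a pair involves a bounded number of updates, or draws of their cores, along the stationary sequence. Their cost has bounded second moment by Lemma 3.2. By (3.2) and the Cauchy–Schwarz inequality, the expected cost for each cell, summed over all sweeps, is at most $C_h$.

The total is therefore at most $C_hV$. In case (a), $V=n$. In case (b), $V\le n(1+T)$. In both cases $h$ depends only on the constants stated in the theorem. ∎

## 4. Examples and likelihood inference

Part (a) of Theorem 2.1 covers all finite-range substitution models with positive rates. We verify (E) for two standard classes.

### 4.1. Reversible models

Suppose the rates are in detailed balance with a translation-invariant finite-range potential, with fixed boundary letters. The Gibbs measures of such a potential on intervals of $\mathbb Z$ satisfy a logarithmic Sobolev inequality for heat-bath dynamics, uniformly in the interval and the boundary condition [8, 21]. By (P), the Dirichlet form of our system is comparable to the heat-bath form.

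Freeze the letters outside $B^{+v\lceil t\rceil}$ at fixed values. This changes the law on $B$ at time $t$ by at most $e^{-2t}$. From any initial state, the frozen system has relative entropy at most $C(|B|+t)e^{-ct}$ with respect to its Gibbs measure. Pinsker's inequality gives (E).

One example is the CpG model studied in [16, 17], with a reversible single-site rate matrix. There the rates at a site are multiplied by $\lambda$ for each CG pair containing it. Part (b) applies for every $\lambda>0$.

### 4.2. Irreversible CpG hypermutation

Let each site be reset to a uniform nucleotide at a positive rate. In addition, let each CG pair change to TG, and to CA, at an arbitrary fixed rate. As in Bérard, Gouéré and Piau [2], the pair of indicators $(1\{\eta(i)=\mathrm C\},\,1\{\eta(i+1)=\mathrm G\})$ evolves autonomously.

Couple two copies by using the same noise. In each unit of time, there is a fixed positive probability that their indicator pairs coalesce. Once both pairs involving $i$ have coalesced, the next reset at $i$ makes the copies agree there forever. This proves (E), whatever the strength of the hypermutation.

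### 4.3. Maximum likelihood estimation

Suppose the update probabilities depend smoothly on a parameter $\vartheta$ and satisfy (P) locally uniformly. Differentiating the path density gives

$$\nabla_\vartheta\log p_T^\vartheta(x,y)=\mathbb E_\pi\sum_i\nabla_\vartheta\log W_i^\vartheta .$$

One exact bridge therefore provides an unbiased estimate of the score, at the cost stated in Theorem 2.1. Likewise, the counts of substitutions by context give an unbiased E-step for the EM algorithm. No burn-in or warm start is needed.

## 5. Conclusion

Bridges of one-dimensional particle systems with positive rates can be sampled exactly at a cost linear in the number of sites. Under exponential ergodicity the cost is also linear in the length of the time interval, uniformly over the endpoints.

The result concerns the order of the cost. We have shown that a suitable tuning constant $h$ exists, but have not computed it, and the constants from the proof are far too large for direct use. Finding practical constants remains open, as does the treatment of interactions that are not local along the sequence.
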